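\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand\tr{\operatorname{tr}}
\newcommand\In{\operatorname{in}}
\newcommand\Out{\operatorname{out}}
\newcommand\DD{\mathcal D}
\newcommand\EH{\mathsf H}
\newcommand\EF{\mathsf F}
\newcommand\den[1]{[\![#1]\!]}
\newcommand\judg[4]{\bigl\{#1\bigr\}\ #2\sim #3\ \bigl\{#4\bigr\}}
\newcommand\rulebox[2]{\par\medskip\noindent\fbox{\parbox{0.97\linewidth}{\textsc{#1}.\quad #2}}\par\smallskip}

\title{Upper Bounds on the Quantum Noise Threshold\\ from Relational Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the depolarizing noise that a quantum circuit can tolerate, writing our proofs as relational judgments in the style of (Li and Unruh, ICALP 2021). Circuits of two-qubit unitaries and arbitrary noiseless one-qubit gates forget their input at every noise rate above $32.4\%$. This improves the bound of $35.7\%$ from (Kempe, Regev, Unger, de Wolf, ICALP 2008) and shows, for such circuits, what they noted was unproven: computation is impossible at the no-cloning rate $1/3$. For arbitrary gates of fan-in $k\ge9$, we prove the Evans--Schulman bound $1-1/\sqrt k$ with its classical constant.
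\end{abstract}

\tableofcontents

\section{Introduction}

Noise thresholds tell us how unreliable the parts of a computer may be before it stops being useful. In the model studied here, each qubit that enters a gate is replaced by the maximally mixed state with probability $p$. For small $p$, arbitrarily long quantum computations can be protected \cite{AB}. An upper bound on the threshold is a statement of the opposite kind: above a certain rate, the output of every deep circuit is almost independent of its input. Such a bound was proved for $p>1-1/k$ by Razborov \cite{Raz}, for arbitrary gates with at most $k$ inputs. Kempe, Regev, Unger and de Wolf \cite{KRUW} lowered it to $p>1-\sqrt{2^{1/k}-1}$ for circuits of $k$-qubit unitaries and arbitrary one-qubit gates. In the practically important case $k=2$, the two bounds are $50\%$ and $35.7\%$.

These bounds fall short of two natural benchmarks. The first is $p=1/3$. From this rate on, the environment holds as good a copy of the qubit as the receiver does, so that the noisy wire cannot transmit quantum information \cite{Bruss}. It is pointed out in \cite[Section~1]{KRUW} that this suggests that quantum computation beyond classical computation is impossible for $p>1/3$, and that no proof is known. The second benchmark is classical. Evans and Schulman \cite{ES} showed that noisy Boolean circuits of fan-in $k$ are useless when $k(1-p)^2\le1$. The bound of \cite{KRUW} misses this by a constant factor even for unitary gates, and the classical proof does not survive entanglement between wires.

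Forgetting the input is a statement about \emph{two} runs of a circuit. Li and Unruh \cite{LU} developed a Hoare logic for such statements. It relates two runs by a separable coupling, scores the coupling by a real-valued expectation such as the degree to which two registers are equal, and moves this expectation backwards through the programs one instruction at a time. They did not consider noisy circuits.

In this work, we write our proofs as judgments in the style of theirs, and obtain two results on the threshold problem.
\begin{itemize}
\item \textbf{Two-qubit gates (Theorem~\ref{thm:two}).} Circuits of unital two-qubit gates, arbitrary noiseless one-qubit gates, and arbitrary noiseless state preparations forget their input exponentially fast whenever
\[
 p>p^*:=1-\frac{\sqrt{1+2\sqrt2}-1}{\sqrt2}=0.3235\ldots
\]
Since $p^*<1/3$, the suggestion from \cite{KRUW} is true in their model with two-qubit gates. At $p\ge1/3$, such circuits can only compute functions of a bounded number of variables.
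\item \textbf{Arbitrary gates (Theorem~\ref{thm:perc}).} For $p\ge2/3$, the influence of any set of gates on the output is bounded by a percolation probability in which each wire is open with probability $(1-p)^2$. This constant is optimal. It follows that the Evans--Schulman condition $k(1-p)^2\le1$ makes all quantum circuits of fan-in $k\ge9$ useless.
\end{itemize}
We do not reach $1/3$ for non-unital two-qubit gates, and we do not reach the Evans--Schulman value for $k\le8$.

\paragraph{Related work.}
The closest work is \cite{KRUW}. Our first result uses their invariant and their treatment of one-qubit gates. What is new is the rule for a two-qubit gate of which only one output matters. The backward recursion over sets of wires goes back to \cite{ES,Raz}, and the percolation form of the classical theorem is due to Polyanskiy and Wu \cite{PW}. Hirche, George, Nuradha and Wilde \cite{HGNW} study contraction in the presence of quantum side information and observe that, for depolarizing noise, the coefficient then exceeds the classical value $(1-p)^2$. Our second result avoids this loss by using that the side information is itself noisy. For restricted gate sets there are bounds of other kinds \cite{BCLLSU,NRG}. Appendix~\ref{sec:compare} compares our results with \cite{KRUW} in detail.

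\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and collects the known facts that we use. Section~\ref{sec:circuits} defines noisy circuits, and Section~\ref{sec:logic} defines our expectations and judgments. We explain the rules in Section~\ref{sec:rules} and prove them sound in Section~\ref{sec:sound}. In Section~\ref{sec:app} we derive the threshold bounds.

\section{Preliminaries: Wires, Noise, and Couplings}\label{sec:prelim}

\paragraph{Wires and states.}
Every wire holds one qubit. The letters $\rho,\tau$ denote states (density operators), and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. For an operator $X$ and a set of wires $V$, we write $X_V$ for the partial trace that keeps $V$. In particular, $X_\emptyset=\tr X$. Operators and maps on some of the wires are tacitly tensored with the identity on the others.

A \emph{channel} is a completely positive trace-preserving map $\Phi$, and $\Phi^*$ is its adjoint. It is \emph{unital} if $\Phi(I)=I$, as is the case for mixtures of unitaries. For unital $\Phi$ and Hermitian $X$, Kadison's inequality $\Phi(X)^2\le\Phi(X^2)$ gives
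\begin{equation}\label{eq:kadison}
 \tr\Phi(X)^2\le\tr X^2 .
\end{equation}

\paragraph{Depolarizing noise.}
For real $t$, define the one-qubit map
\[
 \DD_t(X):=tX+(1-t)\tr(X)\,\frac I2=\frac{1+3t}4\,X+\frac{1-t}4\sum_{a=1}^3\sigma_aX\sigma_a .
\]
It is self-adjoint, fixes $I$, and multiplies each $\sigma_a$ by $t$. Thus $\DD_s\DD_t=\DD_{st}$. By the second formula, $\DD_t$ is a channel for $-1/3\le t\le1$. We write $\DD_t^V$ for $\DD_t$ applied to each wire in $V$. Noise of rate $p$ is $\DD_\lambda$, where throughout the paper
\[
 \lambda:=1-p\in(0,1).
\]
The map $\DD_{-1}(X)=\sigma_2X^T\sigma_2$ is the \emph{flip}, also known as the universal NOT \cite{BHW}. Flipping \emph{all} wires of a system is a transposition followed by a unitary, so it preserves positivity, operator norms, and fidelity. Flipping only some wires can destroy positivity if they are entangled with the rest \cite{Peres}.

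\paragraph{Separable couplings.}
A \emph{separable coupling} of $\rho$ and $\tau$ is a state $\sum_ip_i\,\psi_i\psi_i^*\otimes\phi_i\phi_i^*$ with marginals $\rho$ and $\tau$, where $\psi_i,\phi_i$ are unit vectors. Let $F(\rho,\tau)$ be the largest expected overlap $\sum_ip_i|\psi_i^*\phi_i|$ of such a coupling. It follows from Uhlmann's theorem that this is the fidelity $\|\sqrt\rho\sqrt\tau\|_1$; see \cite[Theorem~1]{TP}. We put
\[
 h(\rho,\tau):=1-F(\rho,\tau)\in[0,1].
\]
We need three standard facts \cite[Chapter~3]{Watrous}. First, $h$ does not increase when the same channel is applied to both states. Second, $\frac12\|\rho-\tau\|_1\le\sqrt{2h(\rho,\tau)}$. Third, we have Alberti's dual formula
\begin{equation}\label{eq:alberti}
 F(\rho,\tau)=\inf_{A>0}\ \tfrac12\bigl(\tr\rho A+\tr\tau A^{-1}\bigr).
\end{equation}

\paragraph{Quadratic forms.}
We also use the S-lemma \cite{PT}. Let $q_1,q_2$ be real quadratic forms such that $q_1$ takes a positive value and $q_1(x)\ge0$ implies $q_2(x)\ge0$. Then $q_2\ge\beta q_1$ for some $\beta\ge0$.

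\section{Noisy circuits}\label{sec:circuits}

\paragraph{Syntax.}
A \emph{circuit} is a finite sequence of gates. A gate $g$ has a set $\In(g)$ of input wires, a set $\Out(g)$ of output wires, and a channel $\Phi_g$ from the former to the latter. Every wire is an output of exactly one gate and an input of at most one later gate. A wire is \emph{live} if it has been created and not yet consumed. A gate without inputs is a \emph{preparation}, and the input of the circuit is supplied by preparations.

A \emph{path} is a sequence of wires $w_1,\dots,w_\ell$ in which $w_{i+1}$ is an output of the gate that consumes $w_i$. It \emph{starts at} the gate that creates $w_1$, \emph{passes} the gates that consume $w_1,\dots,w_{\ell-1}$, and \emph{ends in} $w_\ell$.

\paragraph{Semantics.}
Each gate acts on the state of the live wires by a channel $\den g$. We consider two models.

In a \emph{two-qubit circuit}, there are three kinds of gates.
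\begin{itemize}
\item A preparation creates any state of any number of wires, without noise.
\item A one-qubit gate has one input and one output. Its channel is arbitrary, and $\den g=\Phi_g$.
\item A two-qubit gate has two inputs and two outputs. Its channel is unital, and $\den g=\Phi_g\circ\DD_\lambda^{\In(g)}$.
\end{itemize}
Thus resets, measurements that leave their outcome in the wire, and the injection of encoded states or magic states are all free of noise.

In a \emph{general circuit}, $\Phi_g$ is arbitrary, $\Out(g)$ has any size, and $\den g=\Phi_g\circ\DD_\lambda^{\In(g)}$ for every gate. The wires that are read at the end also pass through $\DD_\lambda$ first. The \emph{fan-in} of the circuit is the largest $|\In(g)|$.

\paragraph{Pairs of circuits.}
We compare two circuits with the same wiring that agree outside a set $\Delta$ of gates. The gates in $\Delta$ may act by arbitrary channels, in either model. For example, two runs of one circuit on different inputs form such a pair, with $\Delta$ consisting of preparations.

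\section{Judgments with expectations}\label{sec:logic}

\paragraph{Defining the judgments.}
In \cite{LU}, an expectation is an operator that scores how well a coupling of two runs satisfies a relation. For us it is more convenient to score disagreement and to build the coupling into the score.

\begin{definition}
An \emph{expectation} is a function from pairs of states of the live wires to nonnegative reals. The judgment $\judg{\mathsf A}g{g'}{\mathsf B}$ holds iff for all states $\rho,\tau$,
\[
 \mathsf B\bigl(\den g(\rho),\den{g'}(\tau)\bigr)\le\mathsf A(\rho,\tau).
\]
\end{definition}

Sums and maxima of expectations are taken pointwise. We use one family of expectations for each of the two models.

\paragraph{Product couplings.}
Quantum equality is expressed in \cite{LU} by the projector $\mathsf{EQUAL}_V=\frac12(I+\mathsf{SWAP}_V)$, where $\mathsf{SWAP}_V$ exchanges the wires $V$ of the two runs. Its value on the product coupling $\rho\otimes\tau$ is $\frac12(1+\tr\rho_V\tau_V)$. This is less than $1$ for mixed states even when $\rho=\tau$. Our first expectation can be written as a comparison of it with the values on $\rho\otimes\rho$ and $\tau\otimes\tau$.

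\begin{definition}\label{def:H}
$\EH_V(\rho,\tau):=2\tr\mathsf{EQUAL}_V\,(\rho\otimes\rho+\tau\otimes\tau-2\rho\otimes\tau)=\tr(\rho_V-\tau_V)^2$.
\end{definition}

We have $\EH_\emptyset=0$ and $\EH_V\le2$. This is also the quantity tracked in \cite{KRUW}.

\paragraph{Optimal separable couplings.}
For general circuits, we need an expectation that no gate can increase, and $\EH_V$ does not have this property. A first attempt is $h(\DD_\lambda^V\rho_V,\DD_\lambda^V\tau_V)$. To imitate the classical proof, we would then need
\begin{equation}\label{eq:wish}
 h(\DD_\lambda^v\rho,\DD_\lambda^v\tau)\le(1-\lambda^2)\,h(\rho_W,\tau_W)+\lambda^2h(\rho,\tau)
\end{equation}
for states on a wire $v$ and further wires $W$. But this is false. Let $W$ be a single wire, and let $\rho$ and $\tau$ be mixtures of the Bell states $(|00\rangle\pm|11\rangle)/\sqrt2$ with weights $\frac{1\pm\varepsilon}2$ and $\frac{1\mp\varepsilon}2$, respectively. Up to $O(\varepsilon^4)$, the right side of \eqref{eq:wish} is $\lambda^2\varepsilon^2/2$, while the left side is $\lambda^2\varepsilon^2/(1+\lambda)$.

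The culprit is the entanglement between $v$ and $W$. If they are separable, flipping $v$ produces another pair of states, and we will see that \eqref{eq:wish} becomes true once this second pair is taken into account. We therefore close the expectation under flips. For $\lambda\le1/3$ this is possible, because both $\DD_\lambda$ and $\DD_{-\lambda}$ are channels.

\begin{definition}\label{def:F}
Let $\lambda\le1/3$. For $s\in\{\pm1\}^V$, let $\DD_{s\lambda}^V$ apply $\DD_{s(w)\lambda}$ to each wire $w\in V$. Then
\[
 \EF_V(\rho,\tau):=\max_{s\in\{\pm1\}^V}h\bigl(\DD_{s\lambda}^V\rho_V,\ \DD_{s\lambda}^V\tau_V\bigr).
\]
\end{definition}

We have $\EF_\emptyset=0$ and $\EF_V\le1$.

\section{Description of the rules}\label{sec:rules}

The rules are listed in Figure~\ref{fig:rules}. In all of them, $V$ is a set of wires that are live after the gate $g$, and $g'$ is any gate with the same wires as $g$. We abbreviate
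\[
 R:=V\setminus\Out(g),\qquad m:=|V\cap\Out(g)|,\qquad q:=1-(1-\lambda^2)^m,
\]
\[
 \gamma:=\lambda+\frac{\lambda^2}{\sqrt2},\qquad\theta:=\frac{1+\gamma^2}2 .
\]
Solving the quadratic equation $\gamma=1$ shows that $\gamma<1$, and hence $\theta<1$, exactly when $p>p^*$.

\begin{figure}[t]
\centering
\renewcommand\arraystretch{1.6}
\begin{tabular}{lll}
\hline
\textsc{Idle} & $\judg{\EH_V}g{g'}{\EH_V}$ and $\judg{\EF_V}g{g'}{\EF_V}$ & $m=0$\\
\hline
\textsc{Prep} & $\judg{\EH_R}gg{\EH_V}$ & preparation\\
\textsc{One} & $\judg{\max(\EH_R,\EH_{R\cup\In(g)})}gg{\EH_V}$ & one-qubit gate, $m=1$\\
\textsc{Two} & $\judg{\theta\max_{S\subseteq\In(g)}\EH_{R\cup S}}gg{\EH_V}$ & two-qubit gate, $m\ge1$, $p>p^*$\\
\hline
\textsc{Gate} & $\judg{(1-q)\EF_R+q\,\EF_{R\cup\In(g)}}gg{\EF_V}$ & $\lambda\le1/3$\\
\textsc{Differ} & $\judg{(1-q)\EF_R+q}g{g'}{\EF_V}$ & $\lambda\le1/3$\\
\hline
\end{tabular}
\caption{The rules. The middle block is for two-qubit circuits, and the lower block is for general circuits.}\label{fig:rules}
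\end{figure}

\subsection{Rules for two-qubit circuits}

Rules \textsc{Idle}, \textsc{Prep} and \textsc{One} say that the noiseless parts of a circuit cannot increase a bound that holds for all relevant sets of wires. Rule \textsc{Two} says that each two-qubit gate shrinks such a bound by the factor $\theta$.

The hard case of \textsc{Two} is $m=1$, where the gate tries to collect the signals from both inputs in one output. Pull a Pauli observable on that output back through the gate. It splits into a part on the first input, a part on the second, and a part on both, with normalized Hilbert--Schmidt norms $u_1,u_2,t$. Since the observable has norm at most $1$, we have $u_1^2+u_2^2+t^2\le1$. The new ingredient is the additional constraint $u_1+u_2\le1$. If both inputs are to contribute, much of the observable must be lost or lie in the third part, which the noise damps twice.

As a toy example, take the square root of the swap, $U=(I+i\,\mathsf{SWAP})/\sqrt2$. Then
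\[
 U^*(\sigma_3\otimes I)U=\tfrac12\bigl(\sigma_3\otimes I+I\otimes\sigma_3+\sigma_1\otimes\sigma_2-\sigma_2\otimes\sigma_1\bigr),
\]
so $u_1=u_2=1/2$ and $t=1/\sqrt2$. After the noise, the three parts contribute $\lambda u_1+\lambda u_2+\lambda^2t=\gamma$. We will see that no gate does better.

\subsection{Rules for general circuits}

Rule \textsc{Gate} has a probabilistic reading. Each of the $m$ relevant outputs of $g$ is open with probability $\lambda^2$. If all are closed, we may forget them. Otherwise we must account for the inputs of $g$. Rule \textsc{Differ} is the version for a gate at which the two circuits differ, where we give up as soon as an output is open.

The number $\lambda^2$ is optimal. Send $|0\rangle$ or $|1\rangle$ through a chain of identity gates with $T$ wires. The noisy outputs have $h=1-\sqrt{1-\lambda^{2T}}\ge\lambda^{2T}/2$, so no smaller number could work for all $T$.

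\section{Soundness of the rules}\label{sec:sound}

\subsection{Basic rules}

\rulebox{Idle}{If $m=0$, then $\judg{\EH_V}g{g'}{\EH_V}$ and $\judg{\EF_V}g{g'}{\EF_V}$.}
\begin{proof}
The gates do not touch $V$ and preserve the trace, so the marginals on $V$ do not change.
\end{proof}

\rulebox{Prep}{For a preparation $g$, we have $\judg{\EH_R}gg{\EH_V}$.}
\begin{proof}
The difference of the two output states on $V$ is $(\rho_R-\tau_R)\otimes\omega$ for some state $\omega$, and $\tr\omega^2\le1$.
\end{proof}

\rulebox{One}{For a one-qubit gate $g$ with $m=1$, we have $\judg{\max(\EH_R,\EH_{R\cup\In(g)})}gg{\EH_V}$.}

This rule follows from a lemma in \cite{KRUW}. We include a short proof.

\begin{proof}
On Hermitian $2\times2$ matrices, consider the quadratic form $q_1(X):=(\tr X)^2-\tr X^2=2\det X$. It is nonnegative iff $X$ is positive or negative semidefinite, and $\Phi_g$ preserves both properties. By the S-lemma, $q_1(\Phi_g(X))\ge\beta q_1(X)$ for some $\beta\ge0$. Taking $X=I/2$ shows $\beta\le1$. Hence
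\begin{equation}\label{eq:one}
 \tr\Phi_g(X)^2\le(1-\beta)(\tr X)^2+\beta\tr X^2 .
\end{equation}
Write $(\rho-\tau)_{R\cup\In(g)}=\sum_jX_j\otimes B_j$, where the $B_j$ form an orthonormal basis of the Hermitian operators on $R$. Summing \eqref{eq:one} over the $X_j$ bounds the postexpectation by $(1-\beta)\EH_R+\beta\EH_{R\cup\In(g)}$.
\end{proof}

\subsection{The rule for two-qubit gates}

We need two lemmas. For a two-qubit Pauli operator $P\in\{I,\sigma_1,\sigma_2,\sigma_3\}^{\otimes2}$, its \emph{support} is the set of positions at which it is not $I$, and $|P|$ is the size of the support. We name the four possible supports $0$ (empty), $1$, $2$ and $12$.

\begin{lemma}\label{lem:mono}
Let $\Phi$ be a unital two-qubit channel, and let $v$ be one of its outputs. Define vectors $\alpha_P\in\mathbb R^3$ by $\Phi^*(\sigma_a^v)=\sum_P\alpha_{P,a}P$, where $\sigma_a^v$ is $\sigma_a$ on $v$. For a real positive semidefinite $3\times3$ matrix $\Gamma$ of trace $1$, let $N_S$ be the sum of $\alpha_P^T\Gamma\alpha_P$ over all $P$ with support $S$. Then
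\[
 \alpha_{I\otimes I}=0,\qquad N_1+N_2+N_{12}\le1,\qquad\sqrt{N_1}+\sqrt{N_2}\le1 .
\]
\end{lemma}

\begin{proof}
By unitality, $\tr\Phi^*(\sigma_a^v)=\tr\sigma_a^v\Phi(I)=0$, which is the first claim.

Suppose first that $\Gamma=nn^T$ for a unit vector $n$. The operator $A:=\Phi^*(\sum_an_a\sigma_a^v)$ has norm at most $1$. So $N_1+N_2+N_{12}=\frac14\tr A^2\le1$. Split $A=A_1+A_2+A_{12}$ according to support. Flipping both qubits gives $-A_1-A_2+A_{12}$, which has the same norm as $A$. Subtracting, we get $\|A_1+A_2\|\le1$. The operators $A_1$ and $A_2$ act on different qubits and have eigenvalues $\pm\sqrt{N_1}$ and $\pm\sqrt{N_2}$. Hence $\sqrt{N_1}+\sqrt{N_2}=\|A_1+A_2\|\le1$.

For general $\Gamma$, the second claim follows by linearity. For the third, we use a standard rank reduction \cite{Pataki}. Consider the compact convex set of real positive semidefinite matrices of trace $1$ that have the same value of $N_1$ as $\Gamma$. The linear function $N_2$ attains its maximum on this set at an extreme point $\Gamma'$. Suppose that $\Gamma'$ had rank at least two. The symmetric matrices supported on its range would then form a space of dimension at least three. One nonzero such matrix would preserve both linear constraints, and we could perturb $\Gamma'$ by it in both directions, contradicting extremality. So $\Gamma'$ has rank one, and the bound for $\Gamma'$ implies the bound for $\Gamma$.
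\end{proof}

\begin{lemma}\label{lem:num}
Let $0<\mu\le1/2$. Suppose that the nonnegative reals $u_1,u_2,t,x_1,x_2,z$ satisfy
\[
 u_1+u_2\le1,\qquad u_1^2+u_2^2+t^2\le1,\qquad x_1,x_2\le1,\qquad x_1^2+x_2^2+z^2\le3 .
\]
Then $u_1x_1+u_2x_2+\sqrt2\,\mu\,tz\le1+\mu$.
\end{lemma}

\begin{proof}
We have $\sqrt2\,tz\le t^2+z^2/2\le\frac52-\sum_{i=1,2}(u_i^2+x_i^2/2)$. It therefore suffices to show $\varphi(u_1)+\varphi(u_2)\le1-\frac32\mu$, where
\[
 \varphi(u):=\max_{0\le x\le1}\Bigl(ux-\mu u^2-\frac\mu2x^2\Bigr)=
 \begin{cases}
  \bigl(\frac1{2\mu}-\mu\bigr)u^2&(u\le\mu),\\[2pt]
  u-\mu u^2-\frac\mu2&(u\ge\mu).
 \end{cases}
\]
Since $\mu\le1/2$, the function $\varphi$ is nondecreasing on $[0,1]$. So we may assume $u_1=1-r$ and $u_2=r$ with $r\le1/2$. Then $\varphi(1-r)=1-\frac32\mu-(1-2\mu)r-\mu r^2$, and it remains to show
\[
 \varphi(r)\le(1-2\mu)r+\mu r^2 .
\]
For $r\ge\mu$, the right side minus the left side is $2\mu(r-\frac12)^2\ge0$. For $r\le\mu$, it is $(1-2\mu)\,r\,\bigl(1-\frac{1+2\mu}{2\mu}r\bigr)$, which is nonnegative because $\frac{1+2\mu}{2\mu}r\le\frac{1+2\mu}2\le1$.
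\end{proof}

\rulebox{Two}{Let $p>p^*$. For a two-qubit gate $g$ with $m\ge1$, we have
\[\judg{\theta\max\nolimits_{S\subseteq\In(g)}\EH_{R\cup S}}gg{\EH_V}.\]}

\begin{proof}
Fix $\rho,\tau$, and let $c:=\max_{S\subseteq\In(g)}\EH_{R\cup S}(\rho,\tau)$. Expand
\[
 X:=(\rho-\tau)_{R\cup\In(g)}=\frac14\sum_PP\otimes X^P
\]
with Hermitian operators $X^P$ on $R$. Let $b_S$ be the sum of $\tr(X^P)^2$ over all $P$ with support $S$. The four expectations in the maximum equal $b_0$, $\frac12(b_0+b_1)$, $\frac12(b_0+b_2)$ and $\frac14(b_0+b_1+b_2+b_{12})$. Therefore
\begin{equation}\label{eq:b}
 b_0\le c,\qquad b_0+b_1\le2c,\qquad b_0+b_2\le2c,\qquad b_0+b_1+b_2+b_{12}\le4c .
\end{equation}
Let $Y:=(\den g(X))_V$. We have to show $\tr Y^2\le\theta c$.

\emph{Case $m=2$.} By \eqref{eq:kadison} and \eqref{eq:b},
\begin{align*}
 4\tr Y^2&\le b_0+\lambda^2(b_1+b_2)+\lambda^4b_{12}\\
 &=(1-\lambda^2)^2b_0+\lambda^2(1-\lambda^2)(2b_0+b_1+b_2)+\lambda^4(b_0+b_1+b_2+b_{12})\\
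 &\le(1+\lambda^2)^2c .
\end{align*}
This suffices, since $\frac14(1+\lambda^2)^2\le\frac12(1+\lambda^2)\le\theta$.

\emph{Case $m=1$.} Let $v$ be the output of $g$ in $V$, and take $\alpha_P$ from Lemma~\ref{lem:mono} for $\Phi=\Phi_g$. Then
\[
 Y=\frac12\Bigl(I\otimes X^{I\otimes I}+\sum_a\sigma_a\otimes Y_a\Bigr),\qquad Y_a=\sum_P\lambda^{|P|}\alpha_{P,a}X^P .
\]
With $y:=(\sum_a\tr Y_a^2)^{1/2}$, we have $\tr Y^2=\frac12(b_0+y^2)$. We claim that
\begin{equation}\label{eq:y}
 y\le\gamma\sqrt w,\qquad\text{where }w:=2c-b_0 .
\end{equation}
We may assume $y>0$, and thus $w\ge c>0$. The matrix $\Gamma_{aa'}:=\tr(Y_aY_{a'})/y^2$ is real, positive semidefinite, and has trace $1$. The operators $Z^P:=\sum_a\alpha_{P,a}Y_a$ satisfy $\tr(Z^P)^2=y^2\alpha_P^T\Gamma\alpha_P$. Applying the Cauchy--Schwarz inequality separately for each support, we get
\[
 y^2=\sum_P\lambda^{|P|}\tr(X^PZ^P)\le y\Bigl(\lambda\sqrt{N_1b_1}+\lambda\sqrt{N_2b_2}+\lambda^2\sqrt{N_{12}b_{12}}\Bigr).
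\]
By \eqref{eq:b}, $b_1,b_2\le w$ and $b_1+b_2+b_{12}\le w+2c\le3w$. Also $\lambda<1-p^*<1/\sqrt2$. Together with Lemma~\ref{lem:mono}, this shows that Lemma~\ref{lem:num} applies to
\[
 \mu=\lambda/\sqrt2,\quad u_i=\sqrt{N_i},\quad t=\sqrt{N_{12}},\quad x_i=\sqrt{b_i/w},\quad z=\sqrt{b_{12}/w}.
\]
It gives $y\le\lambda(1+\mu)\sqrt w=\gamma\sqrt w$, which is \eqref{eq:y}. Finally, since $\gamma<1$ and $b_0\le c$,
\[
 \tr Y^2\le\tfrac12\bigl((1-\gamma^2)b_0+2\gamma^2c\bigr)\le\theta c .\qedhere
\]
\end{proof}

\subsection{Rules for general circuits}

The following lemma is the corrected form of \eqref{eq:wish}. Its proof turns a dual witness \eqref{eq:alberti} for the noisy pair into witnesses for three other pairs.

\begin{lemma}\label{lem:noise}
Let $\rho,\tau$ be states on a wire $v$ and further wires $W$. Write $\rho_t:=\DD_t^v\rho$ and $\tau_t:=\DD_t^v\tau$, and suppose that $\rho_{-1}$ and $\tau_{-1}$ are positive semidefinite. Then, with $\pi_\pm:=(1\pm\lambda)/2$,
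\[
 h(\rho_\lambda,\tau_\lambda)\le(1-\lambda^2)\,h(\rho_W,\tau_W)+\lambda^2\bigl(\pi_+h(\rho,\tau)+\pi_-h(\rho_{-1},\tau_{-1})\bigr).
\]
\end{lemma}

\begin{proof}
Fix an operator $A>0$ on $v$ and $W$. By \eqref{eq:alberti}, it suffices to show
\begin{equation}\label{eq:goal}
 (1-\lambda^2)F(\rho_W,\tau_W)+\lambda^2\bigl(\pi_+F(\rho,\tau)+\pi_-F(\rho_{-1},\tau_{-1})\bigr)
 \le\tfrac12\bigl(\tr\rho_\lambda A+\tr\tau_\lambda A^{-1}\bigr).
\end{equation}

We first normalize $A$. Let $M:=A_W$ and $M':=(A^{-1})_W$, and define $G>0$ on $W$ by
\[
 G^2:=M^{-1/2}\bigl(M^{1/2}M'M^{1/2}\bigr)^{1/2}M^{-1/2}.
\]
Then $G^2MG^2=M'$. So $B:=GAG$ satisfies $B_W=(B^{-1})_W$. Put $\rho'_t:=G^{-1}\rho_tG^{-1}$ and $\tau'_t:=G\tau_tG$. Since $G$ does not act on $v$, we still have $\rho_t'=\DD_t^v\rho_1'$ and $\tau_t'=\DD_t^v\tau_1'$.

Let $C:=\frac12(B+B^{-1})-I$ and $K:=\frac12(B-B^{-1})$. These operators commute, $C\ge0$, and $K^2=C^2+2C$. Moreover $K_W=0$, so that $\DD_t^vK=tK$. Define the numbers
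\[
 e:=\tfrac12\tr(\rho_1'+\tau_1'),\qquad
 c_\pm:=\tfrac12\tr(\rho_{\pm1}'+\tau_{\pm1}')C,\qquad
 \kappa:=\tfrac12\tr(\rho_1'-\tau_1')K .
\]
We have $B^{\pm1}=I+C\pm K$ and $\DD_\lambda=\pi_+\DD_1+\pi_-\DD_{-1}$. Hence the right side of \eqref{eq:goal} equals
\begin{equation}\label{eq:rhs}
 \tfrac12\bigl(\tr\rho'_\lambda B+\tr\tau'_\lambda B^{-1}\bigr)=e+\pi_+c_++\pi_-c_-+\lambda\kappa .
\end{equation}

Now let $B_\pm:=I+\lambda^{-2}C\pm\lambda^{-1}K$. These operators commute, their sum is positive definite, and
\[
 B_+B_-=I+(\lambda^{-4}-\lambda^{-2})C^2\ge I .
\]
Therefore $B_\pm>0$ and $B_\mp\ge B_\pm^{-1}$. We use \eqref{eq:alberti} three times, with the witnesses $G^{-2}$, $G^{-1}B_+G^{-1}$ and $G^{-1}B_-G^{-1}$:
\begin{align*}
 F(\rho_W,\tau_W)&\le e,\\
 F(\rho,\tau)&\le\tfrac12\bigl(\tr\rho_1'B_++\tr\tau_1'B_-\bigr)=e+\lambda^{-2}c_++\lambda^{-1}\kappa,\\
 F(\rho_{-1},\tau_{-1})&\le\tfrac12\bigl(\tr\rho_{-1}'B_-+\tr\tau_{-1}'B_+\bigr)=e+\lambda^{-2}c_-+\lambda^{-1}\kappa .
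\end{align*}
The last line is where we need that the flipped operators are states; its equality uses $\DD_{-1}^vK=-K$. Adding the three bounds with the weights $1-\lambda^2$, $\lambda^2\pi_+$ and $\lambda^2\pi_-$ gives exactly \eqref{eq:rhs}. This proves \eqref{eq:goal}.
\end{proof}

\rulebox{Gate, Differ}{Let $\lambda\le1/3$. For gates $g,g'$ of general circuits, we have
\[\judg{(1-q)\EF_R+q\,\EF_{R\cup\In(g)}}gg{\EF_V}\qquad\text{and}\qquad\judg{(1-q)\EF_R+q}g{g'}{\EF_V}.\]}

\begin{proof}
Fix states $\rho,\tau$ before the gate, and let $\tilde\rho,\tilde\tau$ be the states after it. Let $\ell:=\EF_{R\cup\In(g)}(\rho,\tau)$ for rule \textsc{Gate}, and $\ell:=1$ for rule \textsc{Differ}. We show that for every set $V$ as in the rules and every $v\in V\cap\Out(g)$, with $W:=V\setminus\{v\}$,
\begin{equation}\label{eq:step}
 \EF_V(\tilde\rho,\tilde\tau)\le(1-\lambda^2)\,\EF_W(\tilde\rho,\tilde\tau)+\lambda^2\ell .
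\end{equation}
Removing $v$ does not change $R$ or $\ell$. So both rules follow by applying \eqref{eq:step} $m$ times and then rule \textsc{Idle}.

For $s\in\{\pm1\}^W$, let $\rho^s:=\DD_{s\lambda}^W\tilde\rho_V$ and $\tau^s:=\DD_{s\lambda}^W\tilde\tau_V$. These are states in which all wires except $v$ have received their noise. We claim that
\begin{equation}\label{eq:clean}
 h(\rho^s,\tau^s)\le\ell\qquad\text{for all }s .
\end{equation}
For rule \textsc{Differ} this is trivial. For rule \textsc{Gate}, start from the two states $\DD_{s\lambda}^R\DD_\lambda^{\In(g)}\rho_{R\cup\In(g)}$ and $\DD_{s\lambda}^R\DD_\lambda^{\In(g)}\tau_{R\cup\In(g)}$. By Definition~\ref{def:F}, their value of $h$ is at most $\ell$. Apply $\Phi_g$, discard the outputs that are not in $V$, and apply $\DD_{s(w)\lambda}$ to each $w\in W\cap\Out(g)$. This is a channel, and it produces $\rho^s$ and $\tau^s$. So \eqref{eq:clean} holds.

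Next, flipping $v$ is the same as flipping $W$ and then flipping everything:
\[
 \DD_{-1}^v\rho^s=\DD_{-1}^V\rho^{-s},\qquad\DD_{-1}^v\tau^s=\DD_{-1}^V\tau^{-s}.
\]
Thus the flipped operators are states, and their value of $h$ equals $h(\rho^{-s},\tau^{-s})$. By \eqref{eq:clean}, this is at most $\ell$ as well.

We can therefore apply Lemma~\ref{lem:noise} both to $(\rho^s,\tau^s)$ and to the flipped pair. The two pairs have the same marginals on $W$, and these have $h\le\EF_W(\tilde\rho,\tilde\tau)$. For both signs we obtain
\[
 h\bigl(\DD_{\pm\lambda}^v\rho^s,\DD_{\pm\lambda}^v\tau^s\bigr)\le(1-\lambda^2)\,\EF_W(\tilde\rho,\tilde\tau)+\lambda^2\ell .
\]
Maximizing over the sign and over $s$ gives \eqref{eq:step}.
\end{proof}

\section{Application: Upper bounds on the noise threshold}\label{sec:app}

We now run the rules through whole circuits. In both theorems, $\rho$ and $\tau$ are the final states of two circuits that agree outside $\Delta$, and $V$ is a set of wires that are live at the end.

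\paragraph{Two-qubit circuits.}
Let $d(V)$ be the smallest number of two-qubit gates passed by a path that starts at a gate in $\Delta$ and ends in $V$. If there is no such path, $d(V):=\infty$.

\begin{theorem}\label{thm:two}
For two-qubit circuits with noise rate $p>p^*$, we have $\theta<1$ and $\tr(\rho_V-\tau_V)^2\le2\theta^{d(V)}$. In particular,
\[
 \tfrac12\|\rho_V-\tau_V\|_1\le2^{(|V|-1)/2}\,\theta^{d(V)/2}.
\]
\end{theorem}

\begin{proof}
We show by induction that after each gate, $\EH_V\le2\theta^{d(V)}$ holds for all sets $V$ of live wires. Before the first gate, the only such set is $\emptyset$. Consider the next gate $g$ and a set $V$ that is live after it.
\begin{itemize}
\item If $m=0$, use rule \textsc{Idle}.
\item If $m\ge1$ and $g\in\Delta$, then $d(V)=0$, and $\EH_V\le2$ holds always.
\item If $m\ge1$ and $g\notin\Delta$ is a preparation or a one-qubit gate, then $d(R)\ge d(V)$ and $d(R\cup\In(g))\ge d(V)$. Use rule \textsc{Prep} or \textsc{One}.
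\item If $m\ge1$ and $g\notin\Delta$ is a two-qubit gate, then $d(R\cup S)\ge d(V)-1$ for all $S\subseteq\In(g)$. Rule \textsc{Two} gives $\EH_V\le\theta\cdot2\theta^{d(V)-1}$.
\end{itemize}
The second claim follows from $\|X\|_1^2\le2^{|V|}\tr X^2$ for Hermitian $X$ on $V$.
\end{proof}

So the state of any one output qubit forgets the input exponentially fast in the depth, and the joint state of $n$ output qubits forgets it after depth $O(n)$. At the no-cloning rate $p=1/3$, we have $\theta<0.982$.

To state the consequence for computation, say that a circuit \emph{receives} $x\in\{0,1\}^n$ if it contains preparations $e_1,\dots,e_n$ such that the state prepared by $e_i$ depends only on $x_i$, and no other gate depends on $x$. The gate $e_i$ may supply any number of copies of $x_i$, in any encoding.

\begin{corollary}\label{cor:two}
Let $p>p^*$; for example, let $p\ge1/3$. Suppose that a two-qubit circuit receives $x$, and that measuring one of its output wires gives $f(x)\in\{0,1\}$ with probability at least $2/3$ for every $x$. Then $f$ depends on at most $2^D$ variables, where $D:=\lfloor\ln9/\ln(1/\theta)\rfloor$. This bound does not depend on $n$ or on the circuit.
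\end{corollary}

\begin{proof}
Let $v$ be the measured wire. If $f$ depends on $x_i$, then two inputs that differ only in $x_i$ lead to states of $v$ at trace distance at least $1/3$. Theorem~\ref{thm:two} with $\Delta=\{e_i\}$ gives $\theta^{d(\{v\})/2}\ge1/3$, that is, $d(\{v\})\le D$. Followed backwards from $v$, paths branch only at two-qubit gates, and then in two. So at most $2^D$ preparations are reached by paths that pass at most $D$ two-qubit gates.
\end{proof}

Theorem~\ref{thm:two} also shows that the output is easy to simulate classically. Fix $D\ge1$. Replace a two-qubit gate by a reset whenever every path from it to $v$ passes at least $D$ further two-qubit gates, and let $\Delta$ be the set of replaced gates. This changes the state of $v$ by at most $\theta^{D/2}$ in trace distance, and fewer than $2^D$ two-qubit gates remain.

\paragraph{General circuits.}
Declare each wire \emph{open} with probability $\lambda^2$, independently. Let $\Pr[\Delta\to V]$ be the probability that some path of open wires starts at a gate in $\Delta$ and ends in $V$.

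\begin{theorem}\label{thm:perc}
For general circuits with noise rate $p\ge2/3$,
\[
 h\bigl(\DD_\lambda^V\rho_V,\DD_\lambda^V\tau_V\bigr)\le\Pr[\Delta\to V].
\]
\end{theorem}

\begin{proof}
We show by induction that after each gate, $\EF_V\le\Pr[\Delta\to V]$ holds for all sets $V$ of live wires. This is trivial before the first gate. Consider the next gate $g$ and a set $V$ that is live after it. The $m$ wires in $V\cap\Out(g)$ can occur in a path that ends in $V$ only as its last wire. At least one of them is open with probability $q$, independently of all wires created before $g$. Hence
\[
 \Pr[\Delta\to V]=(1-q)\Pr[\Delta\to R]+q\cdot
 \begin{cases}
  1&(g\in\Delta),\\
  \Pr[\Delta\to R\cup\In(g)]&(g\notin\Delta).
 \end{cases}
\]
The induction step is now rule \textsc{Differ} in the first case and rule \textsc{Gate} in the second. The theorem follows by taking all signs in Definition~\ref{def:F} to be $+1$.
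\end{proof}

\begin{corollary}\label{cor:ES}
Consider general circuits of fan-in at most $k$, where $k\ge9$ and $k\lambda^2\le1$.
\begin{enumerate}
\item If every path from $\Delta$ to $V$ has at least $T\ge1$ wires, then the noisy states of $V$ in the two circuits have trace distance at most $\sqrt{2|V|\lambda^2(k\lambda^2)^{T-1}}$. Thus for $p>1-1/\sqrt k$, the joint state of $n$ outputs forgets the input after depth $O(\log n)$.
\item Suppose that a circuit receives $x$, and that some measurement of the noisy wires $V$ gives $f(x)\in\{0,1\}$ with probability at least $\frac12+\varepsilon$ for every $x$. Then $f$ depends on at most $|V|\lambda^2/(2\varepsilon^2)$ variables.
\end{enumerate}
\end{corollary}

\begin{proof}
The assumptions imply $\lambda\le1/3$, so Theorem~\ref{thm:perc} applies.

For the first claim, the last $T$ wires of an open path from $\Delta$ to $V$ form an open path. There are at most $|V|k^{T-1}$ paths with $T$ wires that end in $V$, and each is open with probability $\lambda^{2T}$. Now use $\frac12\|\cdot\|_1\le\sqrt{2h}$.

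For the second claim, let $Z(w)$ be the expected number of open paths that start at a preparation and end in the wire $w$. If $w$ is created by a preparation, then $Z(w)=\lambda^2$. If it is created by another gate $g$, then $Z(w)=\lambda^2\sum_{u\in\In(g)}Z(u)$. Since $k\lambda^2\le1$, induction gives $Z(w)\le\lambda^2$ for all $w$. Therefore $\sum_i\Pr[\{e_i\}\to V]\le|V|\lambda^2$. If $f$ depends on $x_i$, then two inputs that differ only in $x_i$ lead to noisy states of $V$ at trace distance at least $2\varepsilon$. By Theorem~\ref{thm:perc}, the $i$-th term of the sum is then at least $2\varepsilon^2$.
\end{proof}

\appendix

\section{Comparison with Kempe et al.}\label{sec:compare}

We list the similarities and differences between our results and those of \cite{KRUW}, restated in our notation.

\begin{itemize}
\item \textbf{The model.} For $k=2$, the gates of \cite{KRUW} are mixtures of two-qubit unitaries with noisy inputs, together with arbitrary one-qubit gates followed by an arbitrarily small amount of noise. The output is one qubit. These are two-qubit circuits in our sense. We count only two-qubit gates towards the depth, a variant that is also mentioned in \cite{KRUW}. To recover their convention, note that noise of rate $1-r>0$ on a wire $v\in V$ turns $\EH_V$ into $r^2\EH_V+\frac{1-r^2}2\EH_{V\setminus\{v\}}$. So a noisy one-qubit gate also shrinks the invariant, by the factor $(1+r^2)/2$.

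\item \textbf{The invariant.} The bound $\EH_V\le2\theta^{d(V)}$, rule \textsc{One}, and the case $m=2$ of rule \textsc{Two} are from \cite{KRUW}.

\item \textbf{Gates with one relevant output.} For a general unitary, \cite{KRUW} adds the second output to $V$. This costs a factor $2$ and leads to the condition $(1+\lambda^2)^2<2$. We keep only the relevant output and use Lemma~\ref{lem:mono} instead. This leads to the condition $\lambda+\lambda^2/\sqrt2<1$.

\item \textbf{CNOT gates.} If CNOT is the only two-qubit gate, \cite{KRUW} obtains $29.3\%$ by following how CNOT permutes the Pauli operators. That remains the better bound for this gate set.

\item \textbf{Limits of the invariant.} The factor $\theta$ in rule \textsc{Two} cannot be lowered. Take the square root of the swap from Section~\ref{sec:rules}, and let $\rho-\tau$ be a small multiple of
\[
 \Bigl(I\otimes I+\sigma_3\otimes I+I\otimes\sigma_3+\tfrac1{\sqrt2}(\sigma_1\otimes\sigma_2-\sigma_2\otimes\sigma_1)\Bigr)\otimes\sigma_3,
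\]
where the last factor acts on $R$. Then $b_0=b_1=b_2=b_{12}=c$ and $y=\gamma\sqrt c$, so the rule holds with equality. We do not claim that $p^*$ is the true threshold.

\item \textbf{Large fan-in.} The condition of \cite{KRUW} is $(1+\lambda^2)^k<2$, which for large $k$ becomes $k\lambda^2<\ln2+o(1)$. Corollary~\ref{cor:ES} needs only $k\lambda^2\le1$ when $k\ge9$, allows arbitrary gates with any number of outputs, and covers all $n$ output qubits at logarithmic depth. On the other hand, in our general circuits every wire is subject to the full noise rate, as in \cite{Raz}.
\end{itemize}

\end{document}
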